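\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}
\title[Triple interaction of semilinear waves]{The Singularity Generated by Three Semilinear Conormal Waves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\square u=P(y,u)$ in a domain of $\mr^3$, with $P$ polynomial in $u$, and suppose that three conormal waves meet transversally at a point $q$. S\'a Barreto and Wang identified the leading singularity of $u$ on the light cone over $q$, which is elliptic when $\p_u^3P(q,u(q))\neq0$. We give a short proof of their theorem, in which the leading term is read off from the chain rule for a mixed third derivative of $P(y,u)$. The proof allows rougher incoming waves and gives a smoother remainder.
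\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singularities of solutions of the semilinear wave equation
\begin{equation}\label{Weq}
\square u=P(y,u)\ \text{ in }\Omega,\qquad u=v\ \text{ for } t<-1,
\end{equation}
in the setting of S\'a Barreto and Wang \cite{SW}. The operator $\square$ is strictly hyperbolic of order two, with smooth coefficients and a time function $t$ such that $t(0)=0$. The set $\Omega\subset\mr^3$ is a bicharacteristically convex neighborhood of the origin. The nonlinearity is a polynomial in $u$ whose coefficients lie in $C_0^\infty(\Omega)$ and vanish for $t<-1$. The incoming wave satisfies $\square v=0$, and the solution is given by $u=v+E_+P(y,u)$, where $E_+$ is the forward fundamental solution.

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be closed smooth characteristic hypersurfaces which intersect transversally and have $0$ as their only common point. We take $v=v_1+v_2+v_3$ with $v_j$ conormal to $\Sigma_j$. We write $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, and $\mcq$ for the forward light cone over $0$.

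Bony \cite{Bo1} proved that the crossing of two such waves creates no new singular surface. For three waves, Rauch and Reed \cite{RR} found examples in which a singularity appears on $\mcq$. Melrose and Ritter \cite{MR} and Bony \cite{Bo2,Bo3} showed that whatever appears there is conormal. Their theorem does not decide whether anything does appear. That question was answered by M.~Beals for a cubic nonlinearity, constant coefficients and classical waves (see \cite{Be1,Be2}), and for \eqref{Weq} in \cite{SW}. We give a new proof of the main theorem of \cite{SW}. The precise version, which identifies the leading term, is Theorem \ref{precise}.

\begin{theorem}\label{main}
Let $v_j\in I^{m-\frac14}(\Omega,\Sigma_j)$ with $m<-2$, let $u\in H^{-m-\frac12-}_{\loc}(\Omega)$ solve \eqref{Weq}, and put $c=(\p_u^3P)(0,u(0))$. There is a neighborhood $\mco$ of $0$ such that
\[
u\in I^{3m-\frac34}(\mco\setminus\Sigma,\mcq).
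\]
If $c\neq0$ and the $v_j$ are elliptic, then $u$ is elliptic in this class. If $c=0$, then $u\in I^{3m-\frac54+\eps}(\mco\setminus\Sigma,\mcq)$ for every $\eps>0$.
\end{theorem}

When $c=0$ there may be no singularity on $\mcq\setminus\Sigma$, as the case $P=0$ shows. The hypothesis in \cite{SW} is $m<-\frac52$. S\'a Barreto \cite{SaB} later treated smooth nonlinearities and higher dimensions, with a sharper remainder, but in $\mr^3$ he requires $m<-5$. We do not consider those extensions.

Our proof starts from coordinates in which $\Sigma_j=\{y_j=0\}$. The operator $\p_1\p_2\p_3$ is elliptic at the covectors of interest, so we may apply it to the source before comparing singularities. The chain rule gives
\[
\p_1\p_2\p_3\,[P(y,u)]=(\p_u^3P)(y,u)\,\p_1v_1\,\p_2v_2\,\p_3v_3+\cdots,
\]
and each omitted term has one more derivative in one of the three variables. Hadamard's lemma then replaces the coefficient by its value at $0$. These two steps take the place of the Piriou spaces, the expansion of the nonlinearity, and the convolution estimate over eight frequency regions in \cite[\S2.2, Lemma 4.2, Proposition 4.3]{SW}. A further simplification occurs on the double intersections, where we solve the equation for one mixed derivative and use H\"older's inequality. This removes the need for a propagation estimate there, and for the invariance of the function spaces under changes of coordinates \cite[Propositions 2.14 and 2.9]{SW}.

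Several ideas are taken from earlier work. The use of product Sobolev spaces in this problem is due to Beals. The characteristic coordinates, the commutator and interpolation argument of Lemma \ref{linear}, the symbol expansion in Lemma \ref{product}, and the plan of bootstrapping the regularity of $u-v$ come from \cite{SW}. We prove what we need of all of these. Apart from standard linear theory, the only result we assume is the qualitative theorem of Bony and Melrose--Ritter, which is also assumed in \cite{SW} and \cite{SaB}.

\section{Spaces of Distributions}

We write $H^{\sigma-}=\bigcap_{\eps>0}H^{\sigma-\eps}$. Throughout, $s$ is an arbitrary number with
\begin{equation}\label{range}
\tfrac32<s<-m-\tfrac12 .
\end{equation}

\subsection{Conormal Distributions}
Our conventions are those of \cite[\S18.2]{Ho}. Let $S$ be a hypersurface in $U\subset\mr^3$, given locally by $y_1=0$. The elements of $I^{\mu-\frac14}(U,S)$ are smooth off $S$ and locally of the form
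\begin{equation}\label{osc}
b(y)=\int e^{iy_1\eta_1}a(\eta_1,y_2,y_3)\,d\eta_1,\qquad a\in S^\mu .
\end{equation}
The principal symbol is $a$ modulo $S^{\mu-1}$, and $b$ is elliptic if $|a|\gtrsim|\eta_1|^\mu$ for large $|\eta_1|$, locally uniformly. Applying $\p_1$ raises the order by one, and multiplying by $y_1$ lowers it by one. If $b$ remains in $L^2_{\loc}$ under repeated application of vector fields tangent to $S$, then $b$ is conormal of some order. The inverse Fourier transform of a symbol in $S^\mu(\mr^3)$ belongs to $I^{\mu+\frac34}(\mr^3,\{0\})$.

\begin{lemma}\label{order}
If $b\in H^\sigma_{\loc}(U)$ is conormal to $S$, then $b\in I^{-\sigma-\frac34+\eps}(U,S)$ for all $\eps>0$.
\end{lemma}

\begin{proof}
We may assume that $b$ has compact support and is given by \eqref{osc}. For $\lambda\geq1$ consider $a_\lambda=a(\lambda\tau,y_2,y_3)$ on $\{1<|\tau|<2\}$. Plancherel's theorem gives $\|a_\lambda\|_{L^2}=O(\lambda^{-\sigma-\frac12})$, and the symbol estimates give $\|a_\lambda\|_{H^n}=O(\lambda^\mu)$ for every $n$. By interpolation with $n$ large and Sobolev embedding, each derivative of $a_\lambda$ is $O(\lambda^{-\sigma-\frac12+\eps})$. This says that $a\in S^{-\sigma-\frac12+\eps}$.
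\end{proof}

\subsection{Conormal Regularity for Double and Triple Interactions}
We use only the following weak form of the classical results. Part (a) is the theorem on two waves in \cite{Bo1}. Part (b) is the theorem on three waves in \cite{MR,Bo2,Bo3}; see also \cite{Ch}.

\begin{theorem}[Bony, Melrose--Ritter]\label{BMR}
Let $u\in H^s_{\loc}(\Omega)$, $s>\frac32$, solve \eqref{Weq}, with $v$ as in Theorem \ref{main}. Then $X_1\cdots X_nu\in L^2_{\loc}(U)$ for every $n$ in each of the following cases.
\begin{enumerate}
\item[(a)] $U=\Omega\cap\{t<0\}$, and the smooth vector fields $X_i$ are tangent to $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$.
\item[(b)] $U=\mco\setminus\Sigma$ for a small neighborhood $\mco$ of $0$, and the $X_i$ are tangent to $\mcq$.
\end{enumerate}
\end{theorem}

\subsection{Characteristic Coordinates}
Let $p$ be the principal symbol of $\square$. Fix any coordinates $z$ near $0$ with $\Sigma_j=\{z_j=0\}$. By strict hyperbolicity we can solve the eikonal equation $p(dy_j)=0$ near $0$, with $y_j=z_j$ on $\{t=0\}$ and $dy_j=dz_j$ on $\Sigma_j\cap\{t=0\}$. The solution is constant along its rays, and the rays starting on $\Sigma_j\cap\{t=0\}$ sweep out $\Sigma_j$. So $y=(y_1,y_2,y_3)$ is a coordinate system near $0$ in which $\Sigma_j=\{y_j=0\}$ and
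\begin{equation}\label{normal}
\square=h_{12}\p_1\p_2+h_{13}\p_1\p_3+h_{23}\p_2\p_3+L,
\end{equation}
with $L$ of order one. The $h_{jl}$ do not vanish, because $p$ is nondegenerate. From now on $\p_j=\p/\p y_j$, and $\eta$ is dual to $y$.

Let $\mco$ be a small open truncated backward cone containing $0$, with base in $\{t=-3\delta\}$ and spacelike sides. A null bicharacteristic over $\mco$, followed backward, stays over $\mco$ until it reaches the base. We take $\mco$ inside a coordinate cube for $z$, and so small that Theorem \ref{BMR} applies and that $\mcq\setminus\{0\}$ is smooth in $\mco$, with one ray from $0$ through each point. In $T^*\mco\setminus0$ set
\[
G=\{\eta_1\eta_2\eta_3\neq0\},\qquad \Lambda=\{y_1\eta_1=y_2\eta_2=y_3\eta_3=0\}.
\]
Note that $G\cap\Lambda$ lies over $0$. The set $\Lambda$ is the union of the conormal bundles of the $\Sigma_j$ and of their intersections, so it has the same form in the coordinates $z$. We say that $g\in H^\sigma$ \emph{on} $G$ if this holds microlocally at every point of $G$.

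By \eqref{normal}, a null covector outside $G$ is a multiple of some $dy_j$. At such a covector $\p_yp=0$ and $\p_{\eta_j}p=0$, so $\eta$ and $y_j$ are constant along its bicharacteristic. This has two consequences.
\begin{enumerate}
\item[(G1)] A null bicharacteristic that meets $G$ stays in $G$.
\item[(G2)] A null bicharacteristic that meets $\Lambda\setminus G$ stays over $\Sigma$.
\end{enumerate}

Call a distribution on $\mco$ \emph{retarded} if it vanishes for $t$ close to $-3\delta$. We use three standard facts about linear equations.
\begin{enumerate}
\item[(L1)] \emph{The energy estimate} \cite[Chapter IV]{Ta}. Let $\mcl$ be $\square\,\mathrm{Id}$ plus a square matrix of first order differential operators. For retarded $F$ there is a unique retarded $W$ with $\mcl W=F$. It is supported in the causal future of the support of $F$, and $W\in H^{\sigma+1}_{\loc}$ if $F\in H^\sigma_{\loc}$. When $\mcl=\square$ we write $W=E_+F$.
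\item[(L2)] \emph{Propagation of singularities} \cite[Theorems 18.1.31 and 26.1.4]{Ho}. Where $p\neq0$, $\square g\in H^\sigma$ implies $g\in H^{\sigma+2}$ microlocally. If $\square g\in H^\sigma$ along a null bicharacteristic segment and $g\in H^{\sigma+1}$ at one of its points, then $g\in H^{\sigma+1}$ along the segment.
\item[(L3)] \emph{Point sources} \cite[Proposition 6.6]{MU}. If $g\in I^\mu(\mco,\{0\})$ has compact support, then $E_+g\in I^{\mu-\frac32}(\mco\setminus\{0\},\mcq)$. If $g$ is elliptic at a null covector over $0$, then $E_+g$ is elliptic along the forward bicharacteristic from that covector.
\end{enumerate}

\subsection{Beals Spaces}
For $k\in\mr^3$ let $\omega_k(\eta)=\langle\eta_1\rangle^{k_1}\langle\eta_2\rangle^{k_2}\langle\eta_3\rangle^{k_3}$ and $\|g\|_k=\|\omega_k\widehat g\|_{L^2}$. We write $g\in B^k(U)$ if $\|\varphi g\|_k<\infty$ for all $\varphi\in C_0^\infty(U)$. These spaces are always taken in the coordinates $y$, and they decrease as the $k_j$ increase. By Peetre's inequality they are $C^\infty$ modules, so membership is a local property. Let $e_1,e_2,e_3$ be the standard basis of $\mr^3$ and $\one=(1,1,1)$.

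\begin{lemma}\label{basic}
The spaces $B^k$ have the following properties.
\begin{enumerate}
\item[(i)] $g\in B^{k+e_j}$ if and only if $g,\p_jg\in B^k$.
\item[(ii)] Let $\sigma=k_1+k_2+k_3$. Elements of $B^k$ are in $H^\sigma$ on $G$. If all $k_j\geq0$, then $H^\sigma_{\loc}\subset B^k$.
\item[(iii)] For each $g$ the set $\{k: g\in B^k\}$ is convex.
\item[(iv)] $I^{\mu-\frac14}(U,\Sigma_j)\subset B^k(U)$ whenever $k_j<-\mu-\frac12$.
\item[(v)] If all $k_j>\frac12$, then $B^k$ is an algebra of continuous functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by comparing weights, and (iii) is H\"older's inequality. For (iv), the Fourier transform of a compactly supported element is $O(\langle\eta_j\rangle^\mu)$ with rapid decay in the other two variables. For (v), we have $\omega_k^{-1}\in L^2$, which gives continuity. We also have $\omega_k^{-2}*\omega_k^{-2}\leq C\omega_k^{-2}$, since this holds in each variable when $2k_j>1$. The Cauchy--Schwarz inequality now gives $|\omega_k(\widehat f*\widehat g)|^2\leq C|\omega_k\widehat f|^2*|\omega_k\widehat g|^2$, and we integrate.
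\end{proof}

Next is Hadamard's lemma in these spaces. Elements of $B^{s\one}$ are $C^1$, because $s>\frac32$.

\begin{lemma}\label{hadamard}
If $g\in B^{s\one}(\mr^3)$, then $g=g(0)+\sum_{l=1}^3y_lg_l$, with $g_l\in B^{(s-1)\one}$ and $y_lg_l\in B^{s\one}$.
\end{lemma}

\begin{proof}
Put $g_1=\int_0^1(\p_1g)(\theta y_1,y_2,y_3)\,d\theta$. To examine $g_1$ on a cube centered at $0$ we may assume that $g$ has compact support. For $0<\theta\leq1$ and $k_1\geq0$, the substitution $y_1\mapsto\theta y_1$ multiplies $\|\cdot\|_k$ by at most $\theta^{-1/2}$, which is integrable. Hence $g_1\in B^{s\one-e_1}$. The function $g(0,y_2,y_3)=g-y_1g_1$ lies in the same space and is annihilated by $\p_1$. So it lies in $B^{s\one}$, and then so does $y_1g_1$. Repeat the argument for $g(0,y_2,y_3)$ in the variable $y_2$, and for $g(0,0,y_3)$ in $y_3$.
\end{proof}

\begin{lemma}\label{linear}
If $\ka\geq0$ and $F\in B^{\ka\one}(\mco)$ is retarded, then $E_+F,\ \nabla E_+F\in B^{\ka\one}(\mco)$.
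\end{lemma}

\begin{proof}
We first show that for $k\in\mathbb N_0^3$, for every system $\mcl$ as in (L1) and for retarded $W$,
\[
\mcl W\in B^k\ \Longrightarrow\ W,\nabla W\in B^k .
\]
We use induction on $k_1+k_2+k_3$, the case $k=0$ being (L1). Suppose for instance that $k_1\geq1$. By \eqref{normal}, $h_{23}^{-1}\mcl=\p_2\p_3+M\p_1+M'$ with $M$ and $M'$ of order one. Therefore
\[
h_{23}\p_1\big(h_{23}^{-1}\mcl W\big)=\mcl\,\p_1W+h_{23}[\p_1,M]\,\p_1W+h_{23}[\p_1,M']\,W .
\]
So $(W,\p_1W)$ solves a system of the same kind with right side in $B^{k-e_1}$. The induction hypothesis and Lemma \ref{basic}(i) complete the step.

Now let $\varphi,\psi\in C_0^\infty(\mco)$ and $|\alpha|\leq1$. By the closed graph theorem, $\varphi\p^\alpha E_+\psi$ is bounded for $\|\cdot\|_{\ka\one}$ when $\ka\in\mathbb N_0$. Interpolation of weighted $L^2$ spaces extends this to all $\ka\geq0$. Finally, given $F$ and $\varphi$, the support property in (L1) lets us choose $\psi$ so that $\varphi\p^\alpha E_+F=\varphi\p^\alpha E_+\psi F$.
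\end{proof}

\subsection{The Product of the Three Waves}
Let $a_1(\zeta_1,z_2,z_3)$, $a_2(\zeta_2,z_1,z_3)$ and $a_3(\zeta_3,z_1,z_2)$ be principal symbols of $v_1$, $v_2$ and $v_3$ in the coordinates $z$. They belong to $S^m$. Define
\begin{equation}\label{defV}
V=\nu_1\nu_2\nu_3,\qquad \nu_j=\int e^{iz_j\zeta_j}a_j(\zeta_j,0,0)\,d\zeta_j .
\end{equation}
Then $V\in B^{s\one}(\mco)$ by Lemma \ref{basic}(iv) and (v). Also $\WF(V)\subset\Lambda$, since $V$ is a tensor product of functions of one variable that are smooth away from zero.

\begin{lemma}\label{product}
$v_1v_2v_3-V\in H^{3s+1}$ on $G$.
\end{lemma}

\begin{proof}
Taylor's formula for the symbols gives $v_j=\nu_j+r_j+\sum_{l\neq j}z_lb_{jl}$, where $r_j\in I^{m-\frac54}(\mco,\Sigma_j)$ and $b_{jl}\in I^{m-\frac14}(\mco,\Sigma_j)$. Multiply out, and attach each $z_l$ to the factor that is conormal to $\Sigma_l$. Every term other than $V$ becomes a product $b_1b_2b_3$ with $b_j\in I^{m-\frac14}(\mco,\Sigma_j)$ for all $j$, and $b_l\in I^{m-\frac54}(\mco,\Sigma_l)$ for some $l$. All three factors then lie in the algebra $B^{s\one+e_l}$, and Lemma \ref{basic}(ii) applies.
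\end{proof}

\section{The Regularity near the Point of Triple Interaction}

The incoming waves belong to $B^{s\one}$. We show that $w=u-v$ has one more derivative in that space.

\begin{prop}\label{reg}
For every $s$ as in \eqref{range}, $w,\nabla w\in B^{s\one}(\mco)$.
\end{prop}

\begin{proof}
Let $R(\ka)$ be the statement that $w\in B^{\ka\one+e_j}(\mco)$ for $j=1,2,3$, or equivalently that $w,\nabla w\in B^{\ka\one}(\mco)$. Since $H^s_{\loc}$ is an algebra,
\begin{equation}\label{iso}
w=E_+P(y,u)\in H^{s+1}_{\loc}.
\end{equation}
So $R(s/3)$ holds by Lemma \ref{basic}(ii), and $s/3>\frac12$. Put $\theta=1/(3s)$. We claim that for $\frac12<\ka<s$,
\[
R(\ka)\ \Longrightarrow\ R(\ka'),\qquad \ka'=(1-\theta)\ka+\theta s .
\]
Iterating the claim gives $R(\ka)$ for all $\ka<s$. This suffices, since the interval \eqref{range} is open.

\emph{The source.} Assume $R(\ka)$. By convexity $w\in B^{(\ka+\frac13)\one}\subset B^{\ka'\one}$. The last space is an algebra containing $v$, so
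\begin{equation}\label{source}
\square w=P(y,u)\in B^{\ka'\one}(\mco).
\end{equation}

\emph{The past.} We work near a point of $\mco\cap\{t<0\}$. One of its coordinates is nonzero, say $y_3$. Near this point $v_3$ is smooth and $\p_3$ is tangent to the hypersurfaces. Theorem \ref{BMR}(a) and Lemma \ref{basic}(iv) therefore give $w\in B^{(0,0,n)}$ for all $n$. Using \eqref{iso} with a slightly larger $s$, and convexity, we obtain
\begin{equation}\label{one}
w\in B^{(s+1,\,0,\,n)}\quad\text{for all } n .
\end{equation}
On the other hand, $R(\ka)$ and \eqref{source} give
\[
h_{12}\p_1\p_2w=\square w-h_{13}\p_3\p_1w-h_{23}\p_3\p_2w-Lw\in B^{(\ka,\,\ka,\,\ka-1)}.
\]
This space also contains $w$, $\p_1w$ and $\p_2w$, so
\begin{equation}\label{two}
w\in B^{(\ka+1,\,\ka+1,\,\ka-1)}.
\end{equation}
Average the indices in \eqref{one} and \eqref{two} with weights $\theta$ and $1-\theta$. The first entry is $\ka'+1$, the second is $\ka'+1-\theta(s+1)\geq\ka'$, and the third is as large as we like. The same holds with $y_1$ and $y_2$ exchanged. Thus $R(\ka')$ holds in $\mco\cap\{t<0\}$.

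\emph{The future.} Let $\rho(t)$ be smooth, equal to $0$ for $t<-2\delta$ and to $1$ for $t>-\delta$. The commutator $[\square,\rho]$ has order one and is supported in $\{t\leq-\delta\}$. By the two previous steps,
\[
\square(\rho w)=\rho\,\square w+[\square,\rho]w\in B^{\ka'\one}(\mco).
\]
Lemma \ref{linear} gives $R(\ka')$ in $\mco\cap\{t>-\delta\}$, which proves the claim.
\end{proof}

\section{The Singularity Generated on the Cone}

We can now state the precise form of Theorem \ref{main}.

\begin{theorem}\label{precise}
Let $u$ and $c$ be as in Theorem \ref{main}, let $V$ be given by \eqref{defV}, and let $\chi\in C_0^\infty(\mco)$ equal $1$ near $0$. Write
\[
u=u_0+u_1,\qquad u_0=c\,E_+(\chi V).
\]
\begin{enumerate}
\item[(i)] On $G$ we have $u_0\in H^{-3m-\frac12-}$ and $u_1\in H^{-3m+\frac12-}$.
\item[(ii)] $u_0\in I^{3m-\frac34}(\mco\setminus\Sigma,\mcq)$. If $c\neq0$ and the $v_j$ are elliptic, then $u_0$ is elliptic, and so $u_0\in H^{-3m-}\setminus H^{-3m}$ near each point of $\mcq\cap(\mco\setminus\Sigma)$.
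\item[(iii)] $u_1\in I^{3m-\frac54+\eps}(\mco\setminus\Sigma,\mcq)$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

The main step is the following description of the source.

\begin{prop}\label{key}
$P(y,u)-c\,v_1v_2v_3\in H^{3s+1}$ on $G$.
\end{prop}

\begin{proof}
We work on an arbitrary open set $U$ with $0\in U\Subset\mco$. Since $s-1>\frac12$, the spaces
\[
A=B^{(s-1)\one}(U),\qquad A_l=B^{(s-1)\one+e_l}(U),\quad l=1,2,3,
\]
are algebras. Write $\equiv$ for equality modulo $A_1+A_2+A_3$, and put
\[
T=\p_1\p_2\p_3,\qquad \Pi=\p_1v_1\,\p_2v_2\,\p_3v_3,\qquad g=(\p_u^3P)(y,u).
\]
The operator $T$ is elliptic on $G$, and elements of $A_l$ are in $H^{3s-2}$ on $G$. So it is enough to prove
\begin{equation}\label{three}
T[P(y,u)]\equiv g\,\Pi,\qquad T(v_1v_2v_3)\equiv\Pi,\qquad g\,\Pi\equiv c\,\Pi .
\end{equation}

We have $v_l\in B^{s\one}$, while $w$ and the $v_j$ with $j\neq l$ lie in $B^{s\one+e_l}$. For $w$ this is Proposition \ref{reg}. Hence, for $\alpha\in\{0,1\}^3$, all of $\p^\alpha w$ and $\p^\alpha v_j$ lie in $A$, and
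\begin{equation}\label{rule}
\text{all of them lie in } A_l,\text{ except possibly }\p^\alpha v_l\text{ with }\alpha_l=1 .
\end{equation}

By the chain rule, $T[P(y,u)]$ is a sum of products of at most three derivatives $\p^\alpha u$, with $0\neq\alpha\in\{0,1\}^3$. The coefficients are polynomials in $u$ over $C^\infty$, so they lie in $B^{s\one}$ and hence in every $A_l$. The only product of three derivatives is $g\,\p_1u\,\p_2u\,\p_3u$. Substitute $u=v_1+v_2+v_3+w$ in the derivatives and multiply out. By \eqref{rule}, a term belongs to some $A_l$ unless it contains, for each $l=1,2,3$, a factor $\p^\alpha v_l$ with $\alpha_l=1$. The only such term is $g\,\Pi$. This proves the first relation in \eqref{three}. The second follows from \eqref{rule} and Leibniz' rule in the same way.

For the third, apply Lemma \ref{hadamard} to $\varphi g$, where $\varphi\in C_0^\infty(\mco)$ equals $1$ on $U$. This gives $g-c=\sum_l y_lg_l$ on $U$, with $g_l\in A$ and $\p_l(y_lg_l)\in A$. Both $\p_lv_l$ and $y_l\p_l^2v_l$ lie in $I^{m+\frac34}(U,\Sigma_l)\subset A$. Therefore
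\[
\p_l\big(y_lg_l\,\p_lv_l\big)=\p_l(y_lg_l)\,\p_lv_l+g_l\,\big(y_l\p_l^2v_l\big)\in A .
\]
The identity is classical off $\Sigma_l$, and it holds across $\Sigma_l$ because $y_lg_l\,\p_lv_l$ and the right side are continuous. So $y_lg_l\,\p_lv_l\in A_l$. The other two factors of $\Pi$ lie in $A_l$ by \eqref{rule}, and thus $y_lg_l\,\Pi\in A_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
(i) Since $\chi V\in B^{s\one}$, Lemmas \ref{linear} and \ref{basic} give $u_0\in H^{3s+1}$ on $G$. The function $(1-\chi)V$ has no wave front set in $G$, because $G\cap\Lambda$ lies over $0$. By Proposition \ref{key} and Lemma \ref{product},
\[
\square u_1=P(y,u)-c\,\chi V\in H^{3s+1}\ \text{ on } G .
\]
Near the base of $\mco$ we have $u_1=u$, and there $\WF(u)\subset\Lambda$ by Theorem \ref{BMR}(a). So $u_1$ has no wave front set in $G$ near the base. Now (G1) and (L2) give $u_1\in H^{3s+2}$ on $G$. Let $s$ tend to $-m-\frac12$.

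(ii) Let $q\in\mco\setminus\Sigma$, and let $F$ have compact support in $\mco$ with $\WF(F)\subset\Lambda$. By (L2), $E_+F$ is smooth near $q$ unless a backward null bicharacteristic from $q$ meets $\WF(F)$. By (G2) this can happen only in $G\cap\Lambda$, hence only over $0$. In particular $u_0$ is smooth near $q$ if $q\notin\mcq$.

If $q\in\mcq$, the null covectors over $0$ that reach $q$ are the nonzero multiples of a single $\zeta^0\cdot dz$. By (G2) it lies in $G$, so $\zeta^0_1\zeta^0_2\zeta^0_3\neq0$. Choose $\psi\in S^0(\mr^3)$ vanishing in a conic neighborhood of $\{\zeta_1\zeta_2\zeta_3=0\}$, and equal to $1$ for large $\zeta$ in a conic neighborhood of $\pm\zeta^0$. Put $V'=\psi(D_z)V$. The preceding paragraph, with $F=\chi(V-V')$, shows that $u_0-cE_+(\chi V')$ is smooth near $q$. The symbol of $V'$ is
\[
\psi(\zeta)\,a_1(\zeta_1,0,0)\,a_2(\zeta_2,0,0)\,a_3(\zeta_3,0,0)\in S^{3m}(\mr^3).
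\]
Thus $\chi V'\in I^{3m+\frac34}(\mco,\{0\})$, and it is elliptic at $\pm\zeta^0$ when the $v_j$ are elliptic. The order and the ellipticity of $u_0$ follow from (L3). The Sobolev statement follows from Plancherel's theorem and \eqref{osc} with $\mu=3m-\frac12$.

(iii) By (ii) and Theorem \ref{BMR}(b), $u_1$ is conormal to $\mcq$ in $\mco\setminus\Sigma$. Its wave front set there lies in $N^*\mcq\setminus0$, which over $\mco\setminus\Sigma$ is contained in $G$ by (G1) and (G2). So (i) gives $u_1\in H^{-3m+\frac12-}_{\loc}(\mco\setminus\Sigma)$, and Lemma \ref{order} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (ii) and (iii) of Theorem \ref{precise} give $u\in I^{3m-\frac34}(\mco\setminus\Sigma,\mcq)$. Since $u_1$ has strictly lower order, $u$ is elliptic whenever $u_0$ is. If $c=0$, then $u=u_1$.
\end{proof}

\begin{remark}
We compare Theorem \ref{precise} with \cite[Theorem 4.1]{SW}, which is stated near $0$ in the cones $\min_j|\zeta_j|\gtrsim|\zeta|$. The set $G$ is open, and its fiber over $0$ is $\{\zeta_1\zeta_2\zeta_3\neq0\}$, so it contains each such cone over a small neighborhood of $0$. The remainder in \cite{SW} belongs to $H^{-3m-\frac12+\frac r2}$ for $0<r<1-2/(-m-\frac12)$. Part (i) gives this for every $r<2$.

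It is also asserted there that $u_0\notin H^{-3m-\frac12}$. That exponent should be $-3m$, as in (ii), in agreement with the order $3m-\frac34$. Indeed, take $z=y$ and $\square=\p_1\p_2+\p_1\p_3+\p_2\p_3$. The fundamental solution is locally in $L^{2-\eps}$ for all small $\eps>0$, hence in $H^{0-}_{\loc}$. Microlocally on $G$, $u_0$ is obtained from it by a Fourier multiplier of order $3m$, so $u_0\in H^{-3m-}$ on all of $G$. The remainder must therefore be smoother than $H^{-3m}$ in order to be of lower order on the cone, and part (i) provides this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be1} M. Beals, \emph{Singularities of conormal radially smooth solutions to nonlinear wave equations}, Comm. Partial Differential Equations \textbf{13} (1988), 1355--1382.

\bibitem{Be2} M. Beals, \emph{Propagation and Interaction of Singularities in Nonlinear Hyperbolic Problems}, Birkh\"auser, Boston, 1989.

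\bibitem{Bo1} J.-M. Bony, \emph{Interaction des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, S\'eminaire Goulaouic--Meyer--Schwartz 1981--1982, exp. no. 2.

\bibitem{Bo2} J.-M. Bony, \emph{Interaction des singularit\'es pour les \'equations de Klein--Gordon non lin\'eaires}, S\'eminaire Goulaouic--Meyer--Schwartz 1983--1984, exp. no. 10.

\bibitem{Bo3} J.-M. Bony, \emph{Second microlocalization and propagation of singularities for semilinear hyperbolic equations}, in Hyperbolic Equations and Related Topics (Katata/Kyoto, 1984), Academic Press, 1986, 11--49.

\bibitem{Ch} J.-Y. Chemin, \emph{Interaction de trois ondes dans les \'equations semi-lin\'eaires strictement hyperboliques d'ordre 2}, Comm. Partial Differential Equations \textbf{12} (1987), 1203--1225.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.

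\bibitem{MR} R. Melrose and N. Ritter, \emph{Interaction of nonlinear progressing waves for semilinear wave equations}, Ann. of Math. \textbf{121} (1985), 187--213.

\bibitem{MU} R. Melrose and G. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. \textbf{32} (1979), 483--519.

\bibitem{RR} J. Rauch and M. Reed, \emph{Singularities produced by the nonlinear interaction of three progressing waves; examples}, Comm. Partial Differential Equations \textbf{7} (1982), 1117--1133.

\bibitem{SaB} A. S\'a Barreto, \emph{Interactions of semilinear progressing waves in two or more space dimensions}, arXiv:2001.11061.

\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{Singularities generated by the triple interaction of semilinear conormal waves}, Anal. PDE \textbf{14} (2021), 135--170. Statements and numbering are quoted from arXiv:1809.09253.

\bibitem{Ta} M. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

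\end{thebibliography}
\end{document}
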